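\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\newcommand{\val}{\operatorname{val}}
\newcommand{\unc}{\operatorname{unc}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\miss}{\operatorname{miss}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}

\title{\bf Line Graph Editing:\\ A Linear Kernel from Edge Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc line graph editing} problem asks whether $k$ edge insertions and deletions suffice to turn a graph into a line graph. Eiben and Lochet gave a kernel with $O(k^5)$ vertices for the deletion version, and left open whether the editing version has any polynomial kernel. We extend to line graphs the edge-cut method that Cao and Chen developed for {\sc cluster editing}, and obtain kernels with $O(k)$ vertices for both versions. The kernel is an induced subgraph of the input with the same optimum, and it is computed without knowing $k$. We also give constant-factor approximation algorithms for both problems.
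\end{abstract}

\section{Introduction}

The layout of a network is often known only indirectly: measurements tell us which of its links meet, and the network must be rebuilt from them. Correct measurements form the \emph{line graph} $L(R)$ of the network $R$. Its vertices are the edges of $R$, and two of them are adjacent when they share an end. From $L(R)$ one can recover $R$ efficiently \cite{Rou} and, with few exceptions, uniquely \cite{Whi}. When the measurements contain errors, one looks for a nearest line graph. This task arises, for example, in finding the topology of an electrical network \cite{Eho}. Formally:
\begin{quote}
{\sc Line graph editing}: Given a graph $G$ and an integer $k$, can $G$ be turned into the line graph of a simple graph by inserting and deleting at most $k$ edges in total?
\end{quote}
In {\sc line graph deletion} only deletions are allowed. Both problems are NP-complete \cite{Bar,Yan}.

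Line graphs are characterized by nine forbidden induced subgraphs, each with at most six vertices \cite{Bei}, so both problems are fixed-parameter tractable \cite{Cai}. A \emph{kernelization} is a polynomial-time algorithm that returns an equivalent instance of size bounded by a function of $k$. A finite list of obstructions does not guarantee a polynomial bound \cite{KW}; see the survey \cite{CDFG}. Cygan et al.~\cite{CPP} gave a polynomial kernel for deletion to line graphs of triangle-free graphs. Eiben and Lochet \cite{EL} then gave a kernel with $O(k^5)$ vertices for {\sc line graph deletion}, and left open the versions that allow insertions. To our knowledge their bound has not been improved, and no polynomial kernel has been known for {\sc line graph editing}.

Write $\omega(G)$ for the least number of modifications in the problem at hand. Our main result is the following.

\begin{theorem}\label{thm:main}
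For each of {\sc line graph editing} and {\sc line graph deletion}, there is a polynomial-time algorithm that finds an induced subgraph $G'$ of $G$ with $\omega(G')=\omega(G)$ and $O(\omega(G))$ vertices. Hence both problems have kernels with $O(k)$ vertices.
\end{theorem}

The method comes from the $2k$ kernel of Cao and Chen \cite{CC} for {\sc cluster editing}. They compare an optimal solution with one that cuts a dense set away from the rest of the graph. If the set is large relative to the errors in and around it, then it can be kept together. Otherwise those errors pay for its vertices. A line graph is also made of cliques, but every vertex may lie in two of them. Errors can therefore influence one clique through another, and small cliques can be rearranged, because a triangle and a three-edge star have the same line graph. Most of our work goes into bounding these two effects.

Some other ideas are also borrowed. Eiben and Lochet already use the facts that large cliques survive and that distant parts of the graph can be dropped, with size thresholds depending on $k$. Crespelle, Pellerin and Thomass\'e \cite{CPT} bound the number of edits across a cut locally in their kernel for cograph editing. Our approximation algorithm cleans near-cliques by voting, in the manner of Bansal, Blum and Chawla \cite{BBC}.

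\paragraph{Our contribution.} We prove:
\begin{enumerate}
\item cutting lemmas for line graphs, which bound how far an optimal solution can break up a clique;
\item the first polynomial kernel for the editing problem, and an improvement from $O(k^5)$ to $O(k)$ vertices for the deletion problem, both by one rule that does not depend on $k$;
\item constant-factor approximations for both problems, from which the rule starts.
\end{enumerate}
Sections~\ref{sec:cut} and~\ref{sec:kernel} treat editing, given an approximate solution. Section~\ref{sec:ref} finds that solution and treats deletion.

\section{Cutting Lemmas}\label{sec:cut}

All graphs are simple and undirected. A \emph{solution} to $G=(V,E)$ is an indexed family of nonempty subsets of $V$, called \emph{blocks}, such that every vertex lies in at most two blocks and any two blocks share at most one vertex. A pair of vertices is \emph{covered} if some block contains it. By Krausz's theorem \cite{Kra}, the graphs formed by the covered pairs of solutions are exactly the line graphs on $V$. The \emph{cost} of a solution is the number of covered non-edges (insertions) plus the number of uncovered edges (deletions).

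Let $\val(u,v)$ be $1$ if $uv\in E$ and $-1$ otherwise. For disjoint sets $Y,Y'$, let $\val(Y,Y')$ be the sum over all pairs across them. The cost of a solution is $|E|$ minus the total value of its covered pairs. A solution is \emph{tight} if it is optimal, has the fewest insertions subject to this, and has the least total block size subject to both. A tight solution has no singleton blocks.

\begin{lemma}\label{lem:cut}
(a) $\omega(G[Y])\le\omega(G)$ for all $Y\subseteq V$.
(b) If $x$ is a block of an optimal solution and $\emptyset\ne Y\subsetneq x$, then $\val(Y,x\setminus Y)\ge0$. The inequality is strict if the solution is tight.
\end{lemma}
\begin{proof}
For (a), restrict the blocks to $Y$. For (b), splitting $x$ into $Y$ and $x\setminus Y$ raises the cost by $\val(Y,x\setminus Y)$. If this is zero, the cut contains a non-edge, and the split saves an insertion.
\end{proof}

In particular, each vertex of a block of a tight solution is adjacent to more than half of the others. This gives:

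\begin{corollary}\label{cor:diam}
In a tight solution, two vertices of a block are adjacent or have a common neighbor in the block.
\end{corollary}

Given a solution and a set $Y$, let $\unc(Y)$ be the number of uncovered pairs in $Y$. Let $\lambda(Y)$ be the maximum of $1$ and all $|x\cap Y|$, where $x$ is a block.

\begin{lemma}\label{lem:count}
Let $\lambda=\lambda(Y)$. Then $\unc(Y)\ge(|Y|-\lambda)(|Y|/4-2)$. If $\lambda\le|Y|/4$, then $\unc(Y)\ge|Y|^2/4$.
\end{lemma}
\begin{proof}
Each vertex of $Y$ is covered with at most $2\lambda-2$ others in $Y$, which settles the case $\lambda\le|Y|/4$. Let $\lambda>|Y|/4$. The case $\lambda=1$ is trivial, so take a block $x$ attaining $\lambda$. A vertex outside $x$ is covered with at most two vertices of $x$. Hence $\unc(Y)\ge(|Y|-\lambda)(\lambda-2)$.
\end{proof}

A \emph{reference} for $G$ is a simple graph $R$ whose edge set is $V$ and which has no isolated vertices. We call its vertices \emph{nodes} and its edges \emph{links}, so a link is a vertex of $G$. We also write $D$ for the \emph{star} of a node $D$, the set of links at it. For $u\in D$, let $B_u$ be the other end of $u$. A link outside $D$ is adjacent in $L(R)$ to at most two links of $D$.

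A pair is \emph{bad} if it is an edge of exactly one of $G$ and $L(R)$. Let $m$ be the number of bad pairs, let $b(u)$ be the number containing $u$, and put $b(D)=\sum_{u\in D}b(u)$. Then $\sum_D b(D)=4m$. A link $u$ is \emph{good} if $b(u)=0$. We write $\val_R$ for values computed in $L(R)$.

The next lemma prices the operation of cutting part of a star out of the blocks that meet it.

\begin{lemma}\label{lem:gather}
Consider an optimal solution and a subset $U$ of a star $D$. Let each $u\in U$ retain at most one of its blocks, with no block retained twice. Then
\[
\unc(U)\le 2b(D)+\sum\val_R(u,y\setminus U),
\]
where the sum is over all $u\in U$ and all blocks $y\ni u$ that $u$ does not retain.
\end{lemma}
\begin{proof}
Remove each $u\in U$ from the blocks it does not retain, and add the block $U$. The result is a solution. By optimality, the value of the previously uncovered pairs of $U$ is at most $\sum\val(u,y\setminus U)$. All pairs in this inequality are distinct and meet $D$. Passing from $\val$ to $\val_R$ thus changes at most $b(D)$ terms, each by $2$.
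\end{proof}

We estimate the sum in three ways. For a block $y$ and distinct $u,u'\in y\cap D$,
\begin{align}
\val_R(y\cap D,\,y\setminus D)&\le0 &&\text{if }|y\cap D|\ge4,\label{e1}\\
\val_R(u,\,y\setminus D)&\le|y\cap B_u|-1,\label{e2}\\
\val_R(u,\,y\setminus D)&\le1 &&\text{if }|y\cap B_u|\le|y\cap B_{u'}|.\label{e3}
\end{align}
Inequality (\ref{e1}) holds because each link of $y\setminus D$ has at most two neighbors in $D$. In $y\setminus D$, the link $u$ has exactly $|y\cap B_u|-1$ neighbors, which gives (\ref{e2}). It has at least $|y\cap B_{u'}|-2$ non-neighbors there, which gives (\ref{e3}).

Let $s(D)$ be the second largest of the numbers $|x\cap D|$ over all blocks $x$, or $0$ if there are fewer than two blocks.

\begin{lemma}\label{lem:second}
In an optimal solution, if $s(D)\ge4$ then $(s(D)-1)(\lambda(D)-4)\le2b(D)$. In particular, $s(D)\le4+\sqrt{2b(D)}$ for every node $D$.
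\end{lemma}
\begin{proof}
Call a block \emph{wide} if it has at least four links in $D$. Let $U$ be the set of links of $D$ in wide blocks, and let $x$ be a block attaining $\lambda=\lambda(D)$. No wide block is retained. Every other block $y$ meeting $U$ is retained by a link $u\in y\cap U$ maximizing $|y\cap B_u|$. This is permitted, since each link of $U$ lies in at most one block that is not wide.

By (\ref{e1}), wide blocks contribute at most $0$ to the sum in Lemma~\ref{lem:gather}. Any other block $y$ loses at most $|(y\cap U)\setminus x|$ links, so at most $|U|-\lambda$ terms remain. Each is at most $2$, by (\ref{e3}) and because $y$ then has at most one link in $D\setminus U$. As in Lemma~\ref{lem:count}, $\unc(U)\ge(|U|-\lambda)(\lambda-2)$. Hence $(|U|-\lambda)(\lambda-4)\le2b(D)$. Finally, $|U|-\lambda\ge s(D)-1$.
\end{proof}

\begin{lemma}\label{lem:leave}
In an optimal solution, if $|D|\ge12$, then there is $T\subseteq D$ with $|T|\ge|D|-\lambda(D)$ and
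\[
|T|\,(|D|/4-3)\le2b(D)+\sum_{u\in T}s(B_u).
\]
\end{lemma}
\begin{proof}
Let $x$ be a block attaining $\lambda(D)$ if $\lambda(D)\ge4$, and let $x=\emptyset$ otherwise. Put $T=D\setminus x$. Lemma~\ref{lem:count} gives $\unc(D)\ge|T|(|D|/4-2)$.

We apply Lemma~\ref{lem:gather} with $U=D$. Each link of $x\cap D$ applies for its other block, if it has one. Each $u\in T$ that lies in a block applies for one of its blocks $y$ maximizing $|y\cap B_u|$. A block is retained by an applicant $u$ maximizing $|y\cap B_u|$.

The block $x$ contributes at most $0$ by (\ref{e1}). Every block has at most one applicant outside $T$, so at most $|T|$ applications fail, and each contributes at most $1$ by (\ref{e3}). A block of $u\in T$ for which $u$ did not apply contributes at most $s(B_u)$ by (\ref{e2}).
\end{proof}

Away from bad pairs, the cutting lemma determines the blocks almost completely. A \emph{substar} is a subset of a star. A set of links is \emph{twisted} if it forms a triangle, a paw (a triangle with a pendant link), a diamond ($K_4$ minus a link), or a $K_4$ in $R$.

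\begin{lemma}\label{lem:shape}
In a tight solution, a block $x$ of good links is a substar or is twisted.
\end{lemma}
\begin{proof}
View $x$ as a subgraph of $R$. It is connected by Corollary~\ref{cor:diam}. Suppose it is not a substar. Let $Y$ be its set of links at a node of maximum degree $\Delta$. A link of $x\setminus Y$ with $a$ neighbors in $Y$ has $a\le2$, and contributes $2a-\Delta$ to $\val(Y,x\setminus Y)$, which is positive. So $\Delta\le3$. If $\Delta\le2$, some link has $a=2$, and $x$ is a triangle.

If $\Delta=3$, the $j$ links with $a=2$ outnumber the other links of $x\setminus Y$. For $j=1$ we get a paw, and for $j=3$ a $K_4$. For $j=2$ we get a diamond and at most one further link. That link would be adjacent to at most two of the other five, contrary to Lemma~\ref{lem:cut}(b).
\end{proof}

Let $\delta(x)$ be the number of non-adjacent pairs in a twisted block $x$. It is $0$, $1$, $2$ and $3$ for the triangle, paw, diamond and $K_4$, respectively. Every link $u$ of such a block has $\val(u,x\setminus\{u\})\le3$, except the middle link of a diamond.

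\section{The kernelization algorithm}\label{sec:kernel}

Fix a reference $R$ with $m$ bad pairs. We select $O(m)$ links and show that the others are irrelevant. The first step measures the pressure on each star, both from its own bad pairs and from neighboring stars that might split.

\begin{step}\label{step1}
Order the nodes by non-increasing $b(D)$. In this order, compute
\[
p(D)=b(D)+\sum\{\sigma(B): B\text{ is an earlier neighbor of }D\text{ in }R\}.
\]
Call $D$ \emph{firm} if $|D|\ge96+16\sqrt{p(D)}$. Put $\sigma(D)=\lfloor b(D)/|D|\rfloor$ if $D$ is firm, and $\sigma(D)=\lfloor\sqrt{b(D)}\rfloor$ otherwise. Call $D$ \emph{rigid} if $|D|\ge100(p(D)+1)$.
\end{step}

A rigid node is firm and has $\sigma(D)=0$.

\begin{lemma}\label{lem:rigid}
The star of a rigid node is a block of every optimal solution. Moreover, $\sum_Dp(D)\le1800m$.
\end{lemma}
\begin{proof}
Fix an optimal solution. We prove by induction along the order that $s(D)\le9+8\sigma(D)$, and that $|D|-\lambda(D)\le64p(D)/|D|$ if $D$ is firm.

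If $D$ is not firm, Lemma~\ref{lem:second} suffices. Let $D$ be firm, write $p=p(D)$, and take $T$ from Lemma~\ref{lem:leave}. If $B_u$ is earlier than $D$, then $s(B_u)\le9+8\sigma(B_u)$. If it is later, then $b(B_u)\le p$, so $s(B_u)\le4+2\sqrt p$. Therefore
\[
|T|\,|D|/8\;\le\;|T|\,(|D|/4-12-2\sqrt p)\;\le\;8p .
\]
Thus $|D|-\lambda(D)\le64p/|D|\le|D|/4$, and so $\lambda(D)-4\ge|D|/2$. Lemma~\ref{lem:second} gives $s(D)\le\max\{3,\,1+4b(D)/|D|\}\le9+8\sigma(D)$. This completes the induction.

If $D$ is rigid, then $64p/|D|<1$, so some block $x$ contains $D$. Every $v\in x\setminus D$ has $\val(v,D)\le2(2+b(D))-|D|<0$. By Lemma~\ref{lem:cut}(b), $x=D$.

For the sum, a firm node has $|D|\sigma(D)\le b(D)$. Any other node has
\[
|D|\sigma(D)\le96\,b(D)+16\sqrt{p(D)b(D)}\le224\,b(D)+p(D)/2 .
\]
Hence $\sum p(D)\le\sum b(D)+\sum|D|\sigma(D)\le900m+\frac12\sum p(D)$.
\end{proof}

Small stars are not rigid, even far from all bad pairs, since twisted blocks may replace them. We surround the bad pairs by a region, and enlarge it while this reduces its cut. Call a node a \emph{seed} if it is not rigid and $p(D)>0$. For a set $\cU$ of nodes and $A\notin\cU$, let $\beta(A)$ be the number of links from $A$ to $\cU$, and put $\out(A)=|A|-\beta(A)$.

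\begin{step}\label{step2}
Let $\cU$ consist of the nodes at distance at most $3$ from a seed in the graph obtained from $R$ by deleting the rigid nodes. As long as possible, add to $\cU$ a non-rigid node $A$ such that
\begin{itemize}
\item[(a)] $\beta(A)>\out(A)$, or
\item[(b)] $\beta(A)=\out(A)=1$ and the neighbor of $A$ in $\cU$ has degree at least $3$.
\end{itemize}
\end{step}

The next lemma shows that nothing is gained by changing the reference beyond such a cut.

\begin{lemma}\label{lem:glue}
Let $G$ be any graph with a reference $R$ whose nodes are partitioned into $\cU$, $\cX$ and $\cF$. Suppose that
\begin{itemize}
\item[(i)] every node of $\cX$ is rigid;
\item[(ii)] in $R-\cX$, every node $D$ with $b(D)>0$ has distance at least $4$ from $\cF$;
\item[(iii)] no node of $\cF$ satisfies (a) or (b) of Step~\ref{step2}.
\end{itemize}
Then $G$ has an optimal solution in which the star of every node of $\cX\cup\cF$ is a block.
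\end{lemma}
\begin{proof}
Take a tight solution. The stars of $\cX$ are blocks by Lemma~\ref{lem:rigid}. We never alter them, and ``block'' now means any other block. Such a block has at most one link at each node of $\cX$.

\medskip\noindent\emph{Shapes of blocks.}
Let $Z$ be a node of $\cF$, or a node of $\cU$ adjacent to $\cF$, and let a block $x$ contain a link $e$ at $Z$. By (ii), $e$ is good. Its neighbors in $x$ share with it a node outside $\cX$, at distance at most $1$ from $Z$ in $R-\cX$, so they are good. In the same way, their neighbors in $x$ have an end at distance at most $2$ from $Z$ and are good. By Corollary~\ref{cor:diam} and Lemma~\ref{lem:shape}, $x$ is a substar or is twisted. We claim also:
\begin{equation}\label{two}
\text{if two blocks are substars at $Z$, then both have size at most $3$.}
\end{equation}
Otherwise, let $y'$ be a largest such block, so $|y'|\ge4$, and let $y$ be another. A third block $z$ obstructs merging $y$ and $y'$ only if it contains some $u\in y\setminus y'$ and some $u'\in y'\setminus y$. There are at most $|y\setminus y'|$ such blocks. Each is twisted or a substar at $Z$, so we can remove $u$ or $u'$ from it at a cost of at most $|y'|-1$. The merge then gains $|y\setminus y'|\,|y'\setminus y|$ and makes no insertion. If $y$ and $y'$ are disjoint, the cost drops. If not, the cost does not rise and the total block size drops. Either way tightness is contradicted, which proves (\ref{two}).

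\medskip\noindent\emph{The new solution.}
Ignore links with both ends in $\cX$, as they lie in no block. If a link has one end in $\cX$, regard that end as a private leaf belonging to the same class, $\cU$ or $\cF$, as the other end. This changes the shape of no block. Call the nodes of $\cF$ \emph{frozen}. A link is \emph{inner}, \emph{boundary} or \emph{outer} if it has zero, one or two frozen ends. An original node $A\in\cF$ has $\beta(A)$ boundary links and $\out(A)$ outer links.

Replace each block $x$ by the set $x^-$ of its inner links, and add the stars of the original nodes of $\cF$ as blocks. Below, some sets $x^-$ will be \emph{hosted} at one node $Z\in\cU$ with $x^-\subseteq Z$. Some unhosted blocks $x$ will have one boundary link as \emph{keeper}, and the keeper is put back into $x^-$. Every boundary link that is not a keeper joins a largest set hosted at its unfrozen end $Z$; all such links at $Z$ join the same set, a new one if none is hosted. Every link now lies in at most two blocks, and two blocks share at most one link. It remains to make the choices so that the cost does not rise.

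For a boundary link $e$ of an old block $x$, let $i(e,x)$ and $o(e,x)$ count the inner and outer links of $x$ adjacent to $e$. We give $e$ a \emph{credit} $\kappa(e,x)\in\{0,1\}$, which is $0$ unless stated otherwise. A twisted block $x$ will hand out at most $\delta(x)$ credits. They represent the insertions saved in $x$: every non-adjacent pair of $x$ involves all four nodes, and hence a link that is not inner. Put
\[
\ell(e,x)=i(e,x)+o(e,x)-\kappa(e,x).
\]
We assign one of five types to each pair $(e,x)$.

\begin{itemize}
\item \emph{$x$ is a substar.} If it is at the frozen end of $e$, the type is N, and $\ell=o$. Otherwise host $x^-$ at the unfrozen end. The type is H, and $\ell=|x^-|$.

\item \emph{$x$ is twisted and has no inner link.} Credit each $e$ with $o(e,x)=2$. Such links exist only if $x$ has a single unfrozen node, and they join it to nodes of degree $3$ in $x$. So there are at most $\delta(x)$ of them. All boundary links get type O, which means that $\kappa\ge i$ and $\ell\le1$.

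\item \emph{$x$ is twisted and has both an inner and an outer link.} Then it has exactly one of each, and $\delta(x)+1\ge2$ boundary links, each with $i=o=1$. Choose one boundary link as \emph{sponsor}, and host $x^-$ at its unfrozen end. The sponsor has type P, with $\ell=2$ and $|x^-|=1$. The others are credited and have type O. Since a link lies in at most two blocks, Hall's theorem lets us choose distinct sponsors for distinct blocks.

\item \emph{$x$ is special:} it has exactly one frozen node, and is a triangle, a paw with its pendant node frozen, a diamond with a node of degree $2$ frozen, or a $K_4$. In the triangle, $i=1$. In the other shapes $i=2$, and we credit all $\delta(x)$ boundary links. All boundary links get type S, with $o=0$ and $\ell=1$.

\item \emph{$x$ is any other twisted block.} It has an inner link and no outer link, so its frozen nodes are independent in $x$. Write a paw as a triangle $CQQ'$ with pendant link $CP$, and a diamond as two triangles $CC'Q$ and $CC'Q'$. Up to symmetry the possibilities are:
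\[
\begin{array}{l|c|c|c}
\text{shape}&\text{frozen nodes}&\text{host}&\text{credited links}\\\hline
\text{paw}&Q&C&QQ'\\
\text{paw}&C&Q&CQ'\\
\text{paw}&P,Q&C&QQ'\\
\text{diamond}&C&C'&CQ,\ CQ'\\
\text{diamond}&Q,Q'&C&C'Q,\ C'Q'
\end{array}
\]
The boundary links at the host have type H, with $\ell=|x^-|\le2$. The others have $\ell=0$ and type O.
\end{itemize}

Call a boundary link \emph{spare} if at most one of its blocks has a type other than N. In each special block that contains a spare link, make one spare link the keeper. Let $g(e)$ be the total value of the pairs between a boundary link $e$ and the inner links of its new block. A keeper has $g(e)=1$. Any other link has $g(e)\ge0$, and $g(e)\ge|x^-|$ for every $x^-$ hosted at its unfrozen end.

\medskip\noindent\emph{Accounting.}
Pairs of inner links are unaffected. All pairs at a frozen node are now covered. Two boundary links at the same unfrozen node are covered unless one is a keeper. In that case they were not covered before, because each old block of a keeper is either a substar at its frozen end or has only one frozen node. It follows that the cost decreases by at least $\sum_e\Phi(e)$, where $e$ ranges over the boundary links, $A$ denotes the frozen end of $e$, and
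\[
\Phi(e)=\out(A)+g(e)-\sum_{x\ni e}\ell(e,x).
\]
We show that this sum is nonnegative. Note that $\sum_{x\ni e}o(e,x)\le\out(A)$.

\emph{Spare links in no special block.} For the at most one block $x$ of $e$ not of type N, we have $\ell(e,x)-g(e)\le o(e,x)$. Hence $\Phi(e)\ge0$.

\emph{Spare links of a special block.} Suppose there are $j\in\{1,2,3\}$ of them, all at $A$. Their other blocks, where present, are distinct substars at $A$, and any two share at most one link. These blocks contain at most $\out(A)+\binom j2$ outer links, counted with multiplicity. As one of the $j$ links is a keeper, their total $\Phi$ is at least
\[
(j-1)(\out(A)-1)-\tbinom j2 .
\]
This is nonnegative, since $\out(A)\ge\beta(A)\ge j$ by (iii).

\emph{Other links, with $\out(A)\ge2$.} Let $x,y$ be the two blocks of $e$. It suffices to show $\ell(e,x)+\ell(e,y)-g(e)\le2$. Types O and S have $\ell\le1$, and types H and P have $\ell\le g(e)+1$. This settles every case in which one of the types is O or S. The types are not both P, as sponsors are distinct. For H and P, the expression is at most $2$ because type H has $\ell\le g(e)$. For H and H, it is at most $\min\{|x^-|,|y^-|\}$. This is at most $2$, by the table if one block is twisted and by (\ref{two}) otherwise.

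\emph{Other links, with $\out(A)\le1$.} By (iii), $\beta(A)=\out(A)=1$, and the unfrozen end $Z$ of $e$ has degree at most $2$. Suppose a twisted block $x$ had $i(e,x)>0$. Then $Z$ has degree $2$ in $x$, so its two links lie in a triangle. The third link of that triangle is a second boundary link at $A$, which is impossible. Thus the at most one inner neighbor of $e$ can be covered with $e$ only by a hosted substar. Hence $\sum_xi(e,x)\le g(e)$, and $\Phi(e)\ge0$.
\end{proof}

Now we select enough links to keep these hypotheses true in an induced subgraph.

\begin{step}\label{step3}
Let $M_0$ consist of the links that are not good, the links at nodes of $\cU$, and the links at non-rigid neighbors of $\cU$. Let $\cX$ be the set of rigid nodes whose stars meet $M_0$. Obtain $M$ from $M_0$ by adding, for each $X\in\cX$, any $100(p(X)+1)$ links of $X$.
\end{step}

\paragraph{The Rule.} Given a reference, carry out Steps~\ref{step1}--\ref{step3} and replace $G$ by $G[M]$.

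\begin{lemma}\label{lem:safe}
$\omega(G[M])=\omega(G)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cut}(a), it suffices to prove $\omega(G)\le\omega(G[M])$. The links of $M$ form a reference $R'$ for $G[M]$. All bad pairs lie in $M$, so the numbers $b(D)$ are unchanged. Run Step~\ref{step1} on $R'$ in the same order, obtaining $p'$ and $\sigma'$.

We show by induction that $p'\le p$ and $\sigma'\le\sigma$. The inequality $p'(D)\le p(D)$ follows from the earlier nodes. If $b(D)=0$, then $\sigma'(D)=0$. If $D\in\cX$, then $D$ is rigid in $R'$ by Step~\ref{step3}, and again $\sigma'(D)=0$. Any other node is a seed, and its whole star lies in $M$. It remains firm if it was firm, and becoming firm cannot increase $\sigma$.

Let $\cF$ be the set of nodes of $R'$ outside $\cU\cup\cX$. We check the hypotheses of Lemma~\ref{lem:glue} for $G[M]$. We have just proved (i). Every rigid neighbor of $\cU$ lies in $\cX$. So a path of length at most $3$ from a seed in $R'-\cX$ avoids all rigid nodes of $R$ and stays in $\cU$, which gives (ii). A node of $\cF$ adjacent to $\cU$ is not rigid in $R$, and it and its neighbors in $\cU$ keep their whole stars. So (iii) holds by Step~\ref{step2}.

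Thus $G[M]$ has an optimal solution in which $D\cap M$ is a block for each node $D\notin\cU$ of $R'$. Enlarge each of these blocks to $D$, and add the stars disjoint from $M$. A link outside $M$ has both ends outside $\cU$, so it lies in exactly its two stars, and we obtain a solution to $G$. Such a link is also good, so the cost is unchanged.
\end{proof}

\begin{lemma}\label{lem:size}
$|M|=O(m)$.
\end{lemma}
\begin{proof}
A seed has $|D|<200p(D)$, so the seeds have total degree $O(m)$ by Lemma~\ref{lem:rigid}. Every other non-rigid node has degree less than $100$. Hence the initial set $\cU$ in Step~\ref{step2} has total degree $O(m)$.

Consider the number of links between $\cU$ and the non-rigid nodes outside it. It starts at $O(m)$, drops with each addition of kind (a), and does not rise with an addition of kind (b). So there are $O(m)$ additions of kind (a). A node of kind (b) has degree $2$ and is adjacent to an initial node or a node of kind (a). So there are $O(m)$ of these too, and the final set $\cU$ has total degree $O(m)$.

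It follows that $|M_0|=O(m)$ and $|\cX|\le2|M_0|$. Step~\ref{step3} adds at most $100(1800m+|\cX|)$ links.
\end{proof}

With a reference satisfying $m=O(\omega(G))$, Lemmas~\ref{lem:safe} and~\ref{lem:size} give $|M|\le c\,\omega(G)$ for an absolute constant $c$. On input $(G,k)$, we return $(G[M],k)$ if $|M|\le ck$, and a trivial no-instance otherwise. The next section supplies the reference and completes the proof of Theorem~\ref{thm:main}.

\section{On the reference and the deletion version}\label{sec:ref}

\begin{theorem}\label{thm:apx}
{\sc Line graph editing} and {\sc line graph deletion} have polynomial-time constant-factor approximation algorithms.
\end{theorem}

A reference is read off from the resulting line graph \cite{Rou}. For editing, we first choose the large blocks and then remove the remaining obstructions greedily.

\paragraph{Large blocks.}
Let $\miss(u,Y)=|Y\setminus N[u]|$, where $N[u]$ is the closed neighborhood in $G$. For every three vertices $u,v,w$, form
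\[
C=N[u]\cap N[v]\cap N[w],\qquad K=\{z:\miss(z,C)\le3|C|/40\}.
\]
The set $K$ is a \emph{candidate} if $|K|\ge100$, every $z\in K$ has $\miss(z,K)\le|K|/10$, and every $z\notin K$ has $\miss(z,K)\ge|K|/20$.

Scan the candidates in non-increasing order of size. For a candidate $K$, let $K'$ be the set of its vertices that lie in at most one previously accepted candidate. Obtain $K^-$ from $K'$ by removing every vertex that shares a previously accepted candidate with another vertex of $K'$. Accept $K$ if $|K^-|\ge0.99|K|$. The sets $K^-$ of the accepted candidates form a solution $\cB$.

\begin{lemma}\label{lem:large}
Adding suitable blocks of size less than $200$ to $\cB$ gives a solution of cost $O(\omega(G))$.
\end{lemma}
\begin{proof}
Fix an optimal solution $\cS^*$, and write $\omega=\omega(G)$. Let $d(u)$ be the number of pairs at $u$ that $\cS^*$ edits, and put $d(Y)=\sum_{u\in Y}d(u)$. The sum of $d$ over the blocks of any solution is at most $4\omega$.

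A block $Q$ of $\cS^*$ is the \emph{model} of an accepted $K$ if $|K\triangle Q|\le|K|/50$. A set has at most one model. Two accepted sets cannot have the same model: the earlier would contain most of the later set $K$, yet it has at most one vertex in $K^-$.

\emph{Accepted sets.} Let $K$ be accepted, and suppose that $W=K^-\cap Q$ has size at least $0.97|K|$ for a block $Q$ of $\cS^*$. A vertex of $K\setminus Q$ has at least $0.87|K|$ neighbors in $W$, and $\cS^*$ covers it with at most two of them. A vertex of $Q\setminus K$ has at least $|K|/50$ non-neighbors in $W$. Hence
\begin{equation}\label{model}
|K|\,|K\triangle Q|\le50\,d(K^-).
\end{equation}
This applies in particular to the model of $K$.

Next let $t=|K^-|-\lambda(K^-)$, computed in $\cS^*$. By Lemma~\ref{lem:count}, at least $t(|K^-|/4-2)$ pairs of $K^-$ are uncovered. They all meet a set of $t$ vertices, so at most $t|K|/10$ of them are non-edges. Thus $d(K^-)\ge t|K|/8$. If $d(K^-)\le|K|^2/2500$, then $t\le|K|/100$, so (\ref{model}) applies and $K$ has a model. An accepted set without a model therefore has $|K|^2<2500\,d(K^-)$.

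Call an incidence $u\in K$, with $K$ accepted, \emph{false} if $K$ has no model or $u$ is outside its model. The two bounds give
\begin{equation}\label{false}
\sum_{u\in K\text{ false}}|K|=O(\omega).
\end{equation}
A non-edge inside a set $K^-$ is inserted by $\cS^*$ or has an end falsely incident with $K$. So $\cB$ makes $O(\omega)$ insertions. For a block $Q$ of $\cS^*$, let $f(Q)$ count the vertices of $Q$ that are falsely incident with a set of size at least $|Q|/2$. By (\ref{false}), $\sum_Q|Q|f(Q)=O(\omega)$.

\emph{Vertices removed from a candidate.} Let $K$ be a candidate with $|K\triangle Q|\le|K|/50$, and suppose that no earlier accepted set has model $Q$. We claim
\begin{equation}\label{removed}
|K\setminus K^-|\le2\,(f(Q)+|K\setminus Q|).
\end{equation}
Call a vertex of $K$ \emph{suspect} if it is outside $Q$ or is counted by $f(Q)$. Any other vertex $u\in K$ can lie only in an earlier accepted set whose model is its second block in $\cS^*$. So $u\in K'$, and each earlier set contains at most one such $u$. If $u$ is removed, it therefore shares an earlier set with a suspect vertex of $K'$. That vertex lies in only one earlier set, so it causes at most one such removal. This proves (\ref{removed}).

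If $Q$ is the model of $K$, then by (\ref{model}) and (\ref{removed}) all but $O(d(K^-)+|Q|f(Q))$ pairs of $Q$ lie in $K^-$.

\emph{Large blocks that are not models.} Let $Q$ be such a block, with $q=|Q|\ge200$. We claim that $q^2=O(d(Q)+qf(Q))$. We may assume $d(Q)\le\eta q^2$, where $\eta=10^{-5}$. Form $C$ and $K$ from three vertices of $Q$ with the smallest values of $d$. Each vertex of $C\triangle Q$ is in an edited pair with one of the three, so $|C\triangle Q|\le3\eta q$. Consequently, a vertex of $Q\setminus K$ is in at least $q/20$ edited pairs with $Q$, and a vertex of $K\setminus Q$ is in at least $q/2$. Hence $|Q\setminus K|\le20\eta q$ and $|K\setminus Q|\le2\eta q$. Since $|K\triangle C|\le25\eta q$, the set $K$ is a candidate. It was rejected, because $Q$ is not a model. Now (\ref{removed}) gives $f(Q)\ge q/250$, as required.

\emph{The solution.} For each block $Q$ of $\cS^*$ that has size less than $200$ and is not a model, add to $\cB$ the set of vertices of $Q$ with no false incidence, if it is nonempty. The blocks containing such a vertex correspond to distinct blocks of $\cS^*$ containing it, so the result is a solution. The added blocks make only insertions that $\cS^*$ makes. Passing to them uncovers $O(\omega)$ pairs by (\ref{false}). The bounds above show that $O(\omega)$ pairs are lost in all other blocks of $\cS^*$.
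\end{proof}

\paragraph{Small blocks.}
Insert into $G$ the non-edges covered by $\cB$. While the current graph is not a line graph, find a forbidden induced subgraph on a set $Y$ of at most six vertices \cite{Bei}. Delete all edges that meet $Y$ and are not covered by $\cB$.

For the analysis, start with the solution of Lemma~\ref{lem:large}, and in each round remove $Y$ from the blocks that were added to $\cB$. Let $\Gamma$ be the set of pairs on which this solution and the current graph disagree. Initially $|\Gamma|=O(\omega(G))$. In every round $Y$ contains a pair of $\Gamma$. After the round no pair of $\Gamma$ meets $Y$, and no pair has entered $\Gamma$. A deleted edge either leaves $\Gamma$ or is one of fewer than $6\cdot2\cdot200$ edges at $Y$ covered by the added blocks. So the process ends after $O(\omega(G))$ deletions. This proves Theorem~\ref{thm:apx}, and hence Theorem~\ref{thm:main}, for editing.

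\paragraph{Deletion version.}
Here all blocks must be cliques of $G$, and $\omega(G)$ denotes the deletion optimum, which is at least the editing optimum. Take the approximate editing solution just found. In each of its blocks $K$, choose a maximal set of disjoint non-edges, say $\mu_K$ of them, and remove their ends from $K$. The blocks become cliques, and at most $2\sum_K\mu_K|K|$ further edges are deleted.

Blocks with $|K|<16$ contribute $O(\omega(G))$ to this sum, since $\mu_K$ is at most the number of insertions in $K$. For $|K|\ge16$, consider an optimal deletion solution. Its blocks are cliques, so $|K|-\lambda(K)\ge\mu_K$, and Lemma~\ref{lem:count} gives $\mu_K|K|\le8\unc(K)$. Each uncovered pair of $K$ is deleted by the optimal solution or inserted by the approximate one. The sum is therefore $O(\omega(G))$, which proves Theorem~\ref{thm:apx} for deletion.

The resulting reference has $L(R)\subseteq G$, so all its stars are cliques of $G$. Every block created in Sections~\ref{sec:cut} and~\ref{sec:kernel} is a subset of an old block or of a star. Those proofs therefore hold as written for solutions whose blocks are cliques, and Theorem~\ref{thm:main} follows for deletion.

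\section{Discussion}\label{sec:discussion}

The constant in Theorem~\ref{thm:main} is very large, and we have made no attempt to reduce it. It comes from the approximation ratio, from the threshold for rigidity, and from the layers of small stars kept in Step~\ref{step2}. The kernel of Cao and Chen needs no approximate solution, and a rule for line graphs that inspects only neighborhoods might give a much smaller constant.

Our results do not cover {\sc line graph completion}, where only insertions are allowed. Every exchange above removes vertices from blocks, and this may delete edges. Without deletions, merging two stars can create parallel links that force further merges, and we see no way to stop this at a cut. Whether the completion problem has a polynomial kernel remains open.

\end{document}
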